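\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nwtl}{\mathrm{NWTL}}
\newcommand{\nwtlf}{\mathrm{NWTL}^{\mathrm{future}}}
\newcommand{\X}{{\bigcirc}}
\newcommand{\Xm}{{\bigcirc_{\mu}}}
\newcommand{\Y}{{\ominus}}
\newcommand{\Ym}{{\ominus_{\mu}}}
\newcommand{\Xf}{{\bigcirc^{\to}}}
\newcommand{\Us}{\mathbin{\mathbf U^{\sigma}}}
\newcommand{\Ss}{\mathbin{\mathbf S^{\sigma}}}
\newcommand{\Uf}{\mathbin{\mathbf U^{\to}}}
\newcommand{\Ug}[1]{\mathbin{\mathbf U_{#1}}}
\newcommand{\W}{\mathcal W}
\newcommand{\FF}{\mathsf F}
\newcommand{\PP}{\mathsf P}
\newcommand{\K}{\mathcal K}
\newcommand{\MM}{\mathcal M}
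\newcommand{\LL}{\mathcal L}
\newcommand{\BS}{\mathrm B\Sigma}
\newcommand{\call}{\mathtt{call}}
\newcommand{\ret}{\mathtt{ret}}
\newcommand{\intt}{\mathtt{int}}
\newcommand{\mcall}{\mathtt{mcall}}
\newcommand{\first}{\mathtt{first}}
\newcommand{\last}{\mathtt{last}}
\newcommand{\eq}{\mathtt{eq}}
\newcommand{\gtr}{\mathtt{gt}}
\newcommand{\fin}{\mathtt{fin}}
\newcommand{\Below}{\mathrm{Below}}
\newcommand{\Down}{\mathrm{Down}}
\newcommand{\Child}{\mathrm{Child}}
\newcommand{\Hop}{\mathrm{Hop}}
\newcommand{\val}{\mathrm{val}}
\renewcommand{\phi}{\varphi}

\title{First-Order Logic and Until--Since Alternation\\ for Nested Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alur, Arenas, Barcel\'o, Etessami, Immerman and Libkin proved that the temporal logic NWTL has the power of first-order logic over finite and infinite nested words. We prove a sharp form of their theorem. For every $k\ge1$, a sentence with $k+1$ quantifier blocks can be written with $k$ alternating layers of until and since, the outermost being until. This fails for $k+2$ blocks, even after adding the within operator and any finite set of MSO-definable future and past modalities. In particular, since can always be eliminated from $\Sigma_2$ sentences, but not from $\Sigma_3$ sentences.

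We also determine the classes of nesting structures on which the classical theorems about past operators survive. Separation and the elimination of since hold exactly when the call trees exclude some tree as a topological minor. On every other class the alternation hierarchy is strict at each level. A finite expressively complete set of future modalities exists exactly when the call trees have bounded Strahler number, and then the future fragment of NWTL is already complete.
\end{abstract}

\section{Introduction}

A nested word records a run of a procedural program together with the matching between its calls and returns \cite{AM}. The basic expressiveness result for this model is due to Alur et al.\ \cite[Theorem~4.1]{journal}: first-order logic (FO) has the same power as NWTL, a temporal logic whose until and since operators follow summary paths. This is the analog of Kamp's theorem \cite{Kamp}.

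Over ordinary words, Kamp's theorem has two well-known refinements. Every FO sentence can be expressed without since \cite{GPSS}, and every formula can be separated into a Boolean combination of future and past formulas \cite{Gabbay}. Thus until and since never have to be nested inside one another. For nested words, the elimination of since was stated in the conference paper \cite{conf}. The journal version withdrew it without deciding it, because the argument used a separation property for trees \cite{Marx04} that turned out to be false. We study the general question:
\emph{How many alternations between future and past does first-order logic need over nested words?}

Let $\FF_k$ consist of the NWTL formulas with at most $k$ alternating layers of until and since, starting with until. The next and previous operators may be used freely, so $\FF_1$ is the since-free fragment. We prove the following.
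\begin{enumerate}[(1)]
\item \emph{The exact number of layers.} Every Boolean combination of $\Sigma_{k+1}$ sentences is expressible in $\FF_k$, and some $\Sigma_{k+2}$ sentence is not. Formulas with a free variable need exactly one more layer. The upper bound implies $\mathrm{FO}\subseteq\nwtl$, and its proof uses no completeness theorem for trees. The case $k=1$ shows that the withdrawn statement is true for $\Sigma_2$ and false for $\Sigma_3$.
\item \emph{The exact range of separation.} Fix any class of nesting structures, with arbitrary letters. If its call trees exclude some tree as a topological minor, then since can be eliminated from sentences, and every formula is a Boolean combination of since-free and until-free ones. Otherwise the hierarchy $\FF_1,\FF_2,\ldots$ is strict over the class.
\item \emph{The exact range of future logics.} If the call trees have bounded Strahler number, then every FO sentence is expressible in NWTL with no past operator at all. Otherwise no finite set of future modalities suffices.
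\end{enumerate}
The lower bounds need only two letters. They hold for every finite set of future and past modalities definable in monadic second-order logic (MSO), so a different choice of such operators does not avoid them. Informally, the obstacle in (2) is a recursive call inside a loop, and the obstacle in (3) is an invocation that makes two recursive calls.

\subsection*{Related Work}

The proof in \cite{journal} rests on expressively complete logics for trees \cite{Schl,Marx05}. The theorem was later extended to operator precedence languages \cite{CMP}, and FO over infinite unordered trees has recently been characterized by automata \cite{BDMMP}. To our knowledge, the number of alternations that such completeness theorems require has not been determined before.

The closest lower bounds concern trees. Rabinovich and Maoz \cite{RM} showed that CTL$^*$ has no finite basis. Boja\'nczyk, Straubing and Walukiewicz \cite{BSW} proved the same for FO with the ancestor relation, for operators given by regular properties of subtrees. Benedikt and Ley \cite{BL} showed that forward Conditional XPath is incomplete, and that their ordered variant of CTL$^*$ needs until in both horizontal directions. This last result is the nearest precedent for our lower bound with $k=1$ and no added modalities. These results are about logics that do not move upwards. A since-free NWTL formula can reach its ancestors through their returns, and by (2) such formulas are complete on trees of bounded degree.

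Our upper bounds use the composition method in the manner of \cite{HT,MR}. Lemma~\ref{lem:path} orders the runs of an automaton by age, a device familiar from determinization \cite{McN} and from XPath evaluation \cite{BP}. Lemma~\ref{lem:one} uses the monotonicity argument behind piecewise testability \cite{Simon}. Lemma~\ref{lem:pump}(b) is the standard link between Strahler numbers and expansive grammars (see \cite{ELS}).

\subsection*{Organization}

Section~\ref{sec:not} fixes notation. Section~\ref{sec:tl} defines the logics and shows how to navigate without since. Section~\ref{sec:compl} states the three theorems and proves their upper bounds. Section~\ref{sec:lower} proves the lower bounds.

\section{Notations}\label{sec:not}

\subsection{Nested Words}

We fix a finite alphabet containing the letters $0$ and $1$. A \emph{nested word} is a nonempty finite word or an $\omega$-word in which each position is also classified as a call, a return, or internal. Calls and returns are matched like brackets. If the call $i$ matches the return $j$, we write $\mu(i,j)$ and $r(i)=j$. Unmatched calls and returns are \emph{pending}. FO and MSO use the letter predicates, $<$, $\mu$, $\call$ and $\ret$. A subword keeps the classification of its positions.

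We view a nested word as an ordered forest. Its \emph{nodes} are the positions other than matched returns. A node $x$ is a proper ancestor of $y$, written $x\prec y$, if $x$ is a matched call and $x<y<r(x)$. The \emph{label} $\lambda(x)$ records the letter at $x$, the letter at $r(x)$ if there is one, and whether $x$ is internal, a matched call, a pending call or a pending return. The tree $T_x$ rooted at $x$ is always finite. Pending positions are roots without children. The roots count as siblings of each other, and position $1$ is the first root.

A \emph{shape} is a nested word with its letters erased. For a class $\K$ of shapes, ``over $\K$'' means over all nested words whose shape is in $\K$.

\begin{definition}
For $d\ge2$, the \emph{$d$-rank} $\rho_d(x)\ge 0$ of a node is defined by the following rule: $\rho_d(x)\ge h+1$ iff some node of $T_x$ has at least $d$ children of $d$-rank at least $h$. The \emph{Strahler number} is $\rho_2$. A class of shapes is \emph{narrow} if $\rho_d$ is bounded on it for some $d$.
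\end{definition}

Thus $\rho_d(x)$ is the greatest height of a complete $d$-ary tree that has a subdivision in $T_x$, and a class is narrow iff its trees exclude some tree as a rooted topological minor. Classes of bounded depth and classes of bounded degree are narrow. Ranks do not increase from a node to its children, and a node has fewer than $d$ children of its own $d$-rank.

\subsection{Games and types}

A $\Sigma_k$ formula is a prenex formula with at most $k$ alternating blocks of quantifiers, starting with an existential block. We write $\BS_k$ for Boolean combinations of these.

We regard forests as structures with the labels, $\prec$ and the preorder $<$, possibly with some \emph{named} nodes. Fix $m\geq1$. The \emph{$0$-type} of such a forest is the atomic type of its named nodes. Its \emph{$(k+1)$-type} is the set of $k$-types of its expansions by at most $m$ further names, including the expansion by none. For given $k$ and a given set of names there are finitely many types. Two forests have the same $k$-type iff Player~II wins the $k$-round Ehrenfeucht--Fra\"{\i}ss\'e game in which a move consists of up to $m$ nodes.

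Every position is a node or the return of a node. Moreover, $x<r(y)$ iff $x\le y$ or $y\prec x$, and $r(x)<r(y)$ iff $y\prec x$, or $x<y$ and $x\not\prec y$. So passing to forests costs no quantifiers. If $m$ bounds the lengths of the blocks, the truth of a $\BS_k$ sentence is therefore determined by the $k$-type of the forest. The truth of a $\BS_k$ formula at a node $x$, or at $r(x)$, is determined by the $k$-type of the forest with $x$ named.

When $k$ is understood, $L(y)$ and $R(y)$ denote the $k$-types of the forests formed by the trees of the left and of the right siblings of $y$. If $y$ has parent $x$, the \emph{triple} of $y$ is $(\lambda(x),L(y),R(y))$.

\begin{lemma}[Composition]\label{lem:comp}
For all $k$, $m$ and every finite set of names there is $q$ with the following properties.
\begin{enumerate}[(a)]
\item The $k$-type of a finite or infinite concatenation of finite forests is determined by the FO type of quantifier rank $q$ of the word of their $k$-types. The $k$-type of a tree is determined by the label and names of its root and the $k$-type of the forest under the root.
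\item For $x\preceq z$, replacing $T_z$ in $T_x$ by a finite forest with names induces a map $\kappa_{x,z}$ on $k$-types. This map is determined by the FO type of quantifier rank $q$ of the word of triples of the nodes $y$ with $x\prec y\preceq z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the two forests to be compared into pieces. In (a) the pieces are the summands, or the root and the forest under it. In (b) each triple gives three pieces, and the inserted forest is one more. The relations between nodes of different pieces depend only on the kinds of the pieces and the order of their indices in the word. Player~II first matches the indices by her strategy on the two words. She then answers inside the matched pieces, which have equal $k$-types.
\end{proof}

We use one completeness theorem, for ordinary words.

\begin{theorem}[\cite{Kamp,GPSS}; see also \cite{DG}]\label{thm:gpss}
Over finite and infinite words, every FO sentence is equivalent, at the first position, to an LTL formula using only next and until.
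\end{theorem}

\section{Temporal Logics over Nested Words}\label{sec:tl}

\subsection{NWTL and its levels}

The \emph{summary path} from $i$ to $j\ge i$ moves from a position $p<j$ to $r(p)$ if $p$ is a matched call with $r(p)\le j$, and to $p+1$ otherwise. It consists of the positions of $[i,j]$ that are not strictly inside a matched pair contained in $[i,j]$.

NWTL \cite{journal} has the atoms $\top$, $\call$, $\ret$ and the letters, the Boolean connectives, and six operators. The four \emph{local} operators $\X,\Y,\Xm,\Ym$ move to the next position, the previous position, the matching return and the matching call; they yield false if that position does not exist. The formula $\phi\Us\psi$ holds at $i$ if $\psi$ holds at some $j\ge i$ and $\phi$ holds at all other positions of the summary path from $i$ to $j$. The formula $\phi\Ss\psi$ is its mirror image. The fragment $\nwtlf$ uses only $\X$, $\Xm$ and $\Us$. A temporal formula is compared with a sentence by evaluating it at position $1$.

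\begin{definition}
Let $\FF_0=\PP_0$ be the set of formulas without $\Us$ and $\Ss$. Let $\FF_{k+1}$ be the closure of $\PP_k$ under Boolean connectives, local operators and $\Us$. Let $\PP_{k+1}$ be the closure of $\FF_k$ under Boolean connectives, local operators and $\Ss$.
\end{definition}

We have $\FF_k\cup\PP_k\subseteq\FF_{k+1}\cap\PP_{k+1}$, and the union of the levels is NWTL.

For the lower bounds we allow more operators. A \emph{future modality} $M$ of arity $l$ is given by an MSO sentence about nested words over $\{0,1\}^l$. To evaluate $M(\psi_1,\ldots,\psi_l)$ at $i$, relabel each position by the truth values of $\psi_1,\dots,\psi_l$, and evaluate the sentence on the suffix starting at $i$. A \emph{past modality} uses the prefix ending at $i$. Each NWTL operator is a modality of one of these two kinds. The \emph{within} formula $\W\phi$ holds at a call $i$ if $\phi$ holds at the start of the subword from $i$ to $r(i)$, or of the suffix from $i$ if $i$ is pending. It is false at other positions.

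For a finite set $\MM$ of modalities, $\FF_k(\MM)$ and $\PP_k(\MM)$ are defined as above, with the future modalities of $\MM$ treated like $\Us$, the past ones like $\Ss$, and $\W$ like a local operator.

\subsection{Paths in Nested Words}

A property of nodes is \emph{definable} in a set of formulas if one of them has the right truth value at every node. A \emph{definable coloring} is a finite partition of the nodes into definable properties. We abbreviate
\[
\mcall=\Xm\top,\quad \intt=\neg\call\wedge\neg\ret,\quad
\first=\neg\ret\wedge\Y\mcall,\quad \last=\neg\call\wedge\X\ret .
\]

The \emph{forward path} from a position moves from $p$ to $r(p)$ if $p$ is a matched call, and to $p+1$ otherwise. It never steps to a position satisfying $\first$, and a summary path can leave it only by such a step. So its next and until operators are
\[
\Xf\phi=\Xm\phi\vee(\neg\mcall\wedge\X\phi),\qquad
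\phi\Uf\psi=\psi\vee\Big(\phi\wedge\Xf\big((\phi\wedge\neg\first)\Us(\psi\wedge\neg\first)\big)\Big).
\]

For downward moves, let $p$ be a node with parent $x$, and let $j\ge p$. Then
\begin{equation}\label{eq:last}
j<r(x)\iff\text{no position before $j$ on the summary path from $p$ to $j$ satisfies $\last$.}
\end{equation}
Indeed, if $j<r(x)$, a position $i\in[p,j)$ satisfying $\last$ is strictly inside the pair ending at $i+1$, and this pair is contained in $[p,j]$. If $j\ge r(x)$, then $r(x)-1$ is on the path and satisfies $\last$. Now put
\[
\Below(\phi,\psi)=\mcall\wedge\X\Big(\neg\ret\wedge\big((\phi\wedge\neg\last)\Us(\psi\wedge\neg\ret)\big)\Big).
\]
By \eqref{eq:last}, this holds at $x$ iff some $z\succ x$ satisfies $\psi$ and $\phi$ holds before $z$ on the summary path from $x+1$ to $z$. That path consists of the nodes $y$ with $x\prec y\preceq z$, their left siblings, and the returns of those siblings.

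\begin{lemma}\label{lem:nav}
Let $k\ge1$. If a coloring and properties $\phi,\beta,\psi$ are definable in $\FF_k$, then so are the following properties of a node $x$.
\begin{enumerate}[(a)]
\item Every FO property of the word of colors of the children of $x$; likewise for the word of $x$ and its right siblings, and for the word of $x$ and its ancestors.
\item $\Down(\phi,\beta,\psi)$: there is $z\succeq x$ satisfying $\psi$ such that, for every $y$ with $x\prec y\preceq z$, the node $y$ satisfies $\phi$ and all its left siblings satisfy $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Theorem~\ref{thm:gpss}, applied with $\Xf$ and $\Uf$, we can express every FO property of a forward path labeled by the values of $\FF_k$ formulas. On the forward path from $x$, the returns of the proper ancestors of $x$ are the matched returns whose predecessor on the path is not a matched call. They all occur, from the parent upwards, and $\Ym$ reads their colors. The nodes before the first of them (all nodes on the path, if $x$ is a root) are $x$ and its right siblings. Finally, if $x$ is a matched call and $x+1$ is not a return, the children of $x$ are $x+1$ and its right siblings. Otherwise there are none.

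(b) Let $\theta=(\first\to\Y\phi)$ and
\[
\eta=(\phi\wedge\psi)\vee\Below\big(\theta\wedge(\intt\to\beta)\wedge(\ret\to\Ym\beta),\ \theta\wedge\phi\wedge\psi\big).
\]
On the summary path from $x+1$ to $z$, the positions satisfying $\first$ are the $y+1$ with $x\preceq y\prec z$. The internal positions and returns before $z$ correspond exactly to the left siblings. Hence $\eta$ defines $\phi\wedge\Down(\phi,\beta,\psi)$. Now $\Down(\phi,\beta,\psi)$ holds iff $\psi$ holds, or some child satisfies $\eta$ and all children to its left satisfy $\beta$. This is definable by (a).
\end{proof}

We write $\Child(\psi)$ for ``some child satisfies $\psi$''.

\begin{lemma}\label{lem:path}
Let $k\ge1$, let a coloring and a property $\psi$ be definable in $\FF_k$, and let $\gamma$ be an FO sentence about words of colors. Then the following property of $x$ is definable in $\FF_k$: there is $z\succeq x$ satisfying $\psi$ such that the word of colors of the nodes $y$ with $x\prec y\preceq z$ satisfies $\gamma$.
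\end{lemma}

\begin{proof}
Let $t(x,z)$ be the FO type of this word, for the quantifier rank of $\gamma$. For a node $y$, list the distinct values $t(x,y)$ in order of first appearance as $x$ descends from the root to $y$. The length of the list is bounded by the number of types. Let $\iota(x,y)$ be the place of $t(x,y)$ in it.

If $y'$ is a child of $y$, then $t(x,y')$ is a function of $t(x,y)$ and the color of $y'$. So the list of $y'$ arises from that of $y$ by applying this function, appending the type of the empty word, and deleting repetitions. Hence there is a partial map $h_{y'}$, with $h_{y'}(i)\le i$, such that $\iota(x,y')=h_{y'}(\iota(x,y))$ for all $x\preceq y$.

The conditions ``$\iota(y,y)=i$'', ``$h_y(i)=j$'' and ``the $i$-th type in the list of $y$ implies $\gamma$'' are FO properties of the word of $y$ and its ancestors. Let $\mathtt{start}_i$, $\mathtt{move}_{i,j}$ and $\mathtt{acc}_i$ define them. By induction on $i$, put
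\[
\alpha_i=\Down\Big(\mathtt{move}_{i,i},\ \top,\ (\psi\wedge\mathtt{acc}_i)\vee\bigvee_{j<i}\Child(\mathtt{move}_{i,j}\wedge\alpha_j)\Big).
\]
This formula follows a downward path while the place stays equal to $i$, and then either accepts or continues with a smaller place. So $\bigvee_i(\mathtt{start}_i\wedge\alpha_i)$ is as required.
\end{proof}

Reading a nested word backwards exchanges calls with returns and $\Us$ with $\Ss$, and the local operators move between a call and its return. Our constructions do not depend on which end of the word may be infinite. So both lemmas hold for $\PP_k$, with left and right exchanged.

\section{Expressive Completeness}\label{sec:compl}

\subsection{Quantifier blocks and levels}

\begin{theorem}\label{thm:main}
Let $k\ge1$.
\begin{enumerate}[(1)]
\item Over finite and infinite nested words, every $\BS_{k+1}$ sentence is equivalent to a formula of $\FF_k$, and every $\BS_{k+1}$ formula with one free variable is equivalent to a formula of $\FF_{k+1}$.
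\item For every finite set $\MM$ of modalities, some $\Sigma_{k+2}$ sentence has no equivalent in $\FF_k(\MM)$, and some $\Sigma_{k+2}$ formula with one free variable has no equivalent in $\FF_{k+1}(\MM)$. This holds even over finite well-matched words.
\end{enumerate}
\end{theorem}

Part (2) is proved in Section~\ref{sec:locks}. Part (1) rests on two lemmas. The first adds one block of quantifiers, and it is stated so as to serve for all three upper bounds.

\begin{lemma}\label{lem:step}
Let $k\ge0$, let $\LL$ be a set of formulas closed under Boolean connectives, and let ``definable'' mean definable in $\LL$ over a fixed class of shapes. Let $\rho$ be a definable function from nodes to $\{0,\ldots,H\}$ that does not increase from a node to its children. Assume the following.
\begin{enumerate}[(A)]
\item The label of $x$ and the $k$-type of $T_x$ are definable. So is every FO property of the word of children of $x$, for every definable coloring.
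\item For all $k$-types $\sigma,\tau$ and definable $\psi$, it is definable that some $z\succeq x$ satisfies $\psi$, $\rho(z)=\rho(x)$ and $\kappa_{x,z}(\sigma)=\tau$.
\end{enumerate}
Then the $(k+1)$-type of $T_x$ is definable.
\end{lemma}

\begin{proof}
Let $\tau$ be a $k$-type with a nonempty set $Y$ of at most $m$ names. Let $E_{\tau,h}(x)$ say that $\rho(x)=h$ and that some assignment of $Y$ in $T_x$ has type $\tau$. It suffices to define all $E_{\tau,h}$. We use induction on $|Y|+h$.

Call an assignment of $Y$ in $T_z$ \emph{spread} if there is no child $z'$ of $z$ with $\rho(z')=\rho(z)$ whose tree contains all the named nodes. Suppose $\rho(z)=h$. In a spread assignment, a child $z'$ whose tree receives the names $Y'\neq\emptyset$ satisfies $|Y'|+\rho(z')<|Y|+h$. So the types that can be realized with $Y'$ in $T_{z'}$ are definable by induction.

Let $\psi_\sigma(z)$ say that $\rho(z)=h$ and that some spread assignment in $T_z$ has type $\sigma$. To express this, we choose the names placed at $z$, at most $m$ distinct children to receive the other names, and a realizable type for each of these children. By Lemma~\ref{lem:comp}(a), it remains to test the label of $z$ and an FO property of the resulting word of types. So $\psi_\sigma$ is definable by (A).

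Every assignment in $T_x$ is a spread assignment in $T_z$ for some $z\succeq x$ with $\rho(z)=\rho(x)$: take the lowest such $z$ whose tree contains all the named nodes. Thus $E_{\tau,h}$ is the disjunction over $\sigma$ of the properties in (B) for $\sigma$, $\tau$ and $\psi_\sigma$.
\end{proof}

Call a node \emph{heavy} if it has a parent with the same value of $\rho$, and \emph{light} otherwise. For $\LL=\FF_j$ or $\PP_j$ with $j\ge1$, we have:
\begin{equation}\label{eq:triples}
\text{if the triples of heavy nodes are definable, then (B) holds.}
\end{equation}
To see this, color heavy nodes by their triples and light nodes by a new color. Then apply Lemmas~\ref{lem:comp}(b) and~\ref{lem:path}, with a sentence $\gamma$ that forbids the new color.

In general a triple needs since, because of its component $L(y)$. The second lemma avoids this for $1$-types, which saves one level.

\begin{lemma}\label{lem:one}
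Let $\rho$ be constant. If the $1$-type of $T_x$ is definable in $\FF_1$, then (B) holds for $1$-types in $\FF_1$.
\end{lemma}

\begin{proof}
A $1$-type is a set of atomic types. It can only grow when we pass from an induced substructure to a larger forest with the same named nodes.

Let $y$ be a child of $x$, and let $S$ be a forest of type $\tau$. The map $\kappa_{x,y}$ is a composition of elementary steps: adding the tree of a left sibling of $y$ on the left, adding the tree of a right sibling on the right, and adding a root labeled $\lambda(x)$. If each step fixes $\tau$, so does $\kappa_{x,y}$. The converse also holds, because the result of applying any one step to $S$ lies, as an induced substructure, between $S$ and the result of applying them all. Therefore $\kappa_{x,y}(\tau)=\tau$ iff $y$ satisfies $\phi_\tau$ and all its left siblings satisfy $\beta_\tau$. Here $\phi_\tau$ says that the steps for the parent and for all right siblings fix $\tau$, and $\beta_\tau$ says that adding the node's own tree on the left fixes $\tau$. Both are definable in $\FF_1$, by the hypothesis and Lemma~\ref{lem:nav}(a).

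Fix $\sigma$ and $\psi$. We define the property $\alpha_\tau$ required in (B) by induction on $\tau$ under inclusion. Let $\chi_\tau(x)$ say that either $\sigma=\tau$ and $\psi$ holds at $x$, or some child $y$ satisfies $\alpha_{\tau'}$ and $\kappa_{x,y}(\tau')=\tau$ for some $\tau'\subsetneq\tau$. This is definable by Lemmas~\ref{lem:comp}(a) and~\ref{lem:nav}(a). The types $\kappa_{y,z}(\sigma)$ grow as $y$ climbs from $z$ to $x$, so the nodes where the value is $\kappa_{x,z}(\sigma)$ form a top segment of the path. Hence $\alpha_\tau=\Down(\phi_\tau,\beta_\tau,\chi_\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Take $\rho$ constant. We show that for all $k\ge1$ the $(k+1)$-type of $T_x$ is definable both in $\FF_k$ and in $\PP_k$. At each stage it suffices, by symmetry, to treat $\FF_k$.

There is just one $0$-type without names. So \eqref{eq:triples} and Lemma~\ref{lem:step} define the $1$-type of $T_x$ in $\FF_1$. Lemmas~\ref{lem:one} and~\ref{lem:step} then define its $2$-type in $\FF_1$. Now suppose that $(k+1)$-types of trees are definable in $\FF_k$ and in $\PP_k$. By Lemmas~\ref{lem:comp}(a) and~\ref{lem:nav}(a), the corresponding $R(y)$ is definable in $\FF_k$ and $L(y)$ in $\PP_k$. So triples are definable in $\FF_{k+1}$. By \eqref{eq:triples} and Lemma~\ref{lem:step}, so is the $(k+2)$-type of $T_x$.

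The truth of a $\BS_{k+1}$ sentence is an FO property of the word of $(k+1)$-types of the trees of the roots. The roots are position $1$ and its right siblings, so Lemma~\ref{lem:nav}(a) gives a formula of $\FF_k$.

For a free variable, let $w(x)$ be the word of the values $(\lambda(y),L(y),R(y))$ for $y\preceq x$. By Lemma~\ref{lem:comp}, the type of the forest with $x$ named is determined by finitely many FO properties of $w(x)$ and of the word of types of the trees of the children of $x$. For $(k+1)$-types, all of these are definable in $\FF_{k+1}$ by Lemma~\ref{lem:nav}(a). At a matched return we first move to the call by $\Ym$.
\end{proof}

\subsection{Separation and the elimination of since}

\begin{theorem}\label{thm:narrow}
For every class $\K$ of finite or infinite shapes, the following are equivalent.
\begin{enumerate}[(1)]
\item $\K$ is narrow.
\item Over $\K$, every FO sentence is equivalent to an NWTL formula without $\Ss$.
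\item Over $\K$, every FO formula with one free variable is equivalent to a Boolean combination of NWTL formulas without $\Ss$ and NWTL formulas without $\Us$.
\item There are $k\ge1$ and a finite set $\MM$ of modalities such that, over $\K$, every FO sentence is equivalent to a formula of $\FF_k(\MM)$.
\end{enumerate}
If these conditions fail, then for every $k\ge1$ the level $\FF_{k+1}$ expresses strictly more sentences over $\K$ than $\FF_k$.
\end{theorem}

\begin{proof}
Each of (2) and (3) implies (4). Proposition~\ref{prop:alt} below shows that (4) implies (1), and together with Theorem~\ref{thm:main}(1) it gives the last assertion. So assume that $\rho=\rho_d$ is bounded by $H$ on $\K$. The rule defining $\rho_d$ can be written with Lemma~\ref{lem:nav}, so $\rho$ is definable in $\FF_1$.

We show by induction on $k$ that the $k$-type of $T_x$ is definable in $\FF_1$ over $\K$. This is trivial for $k=0$. If it holds for $k$, then $R(y)$ and the label of the parent of $y$ are definable. A heavy node $y$ is singled out among its siblings by the number $j<d$ of its heavy right siblings, and this number is definable at $y$. For each fixed $j$, the value $L(y)$ is an FO property of the word of children of the parent of $y$, colored by types and ranks. We can define it at the parent and read it from $y$, both by Lemma~\ref{lem:nav}(a). So the triples of heavy nodes are definable, and \eqref{eq:triples} and Lemma~\ref{lem:step} complete the induction. Applying Lemma~\ref{lem:nav}(a) to the roots gives (2).

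By symmetry, $\rho$ and all types of trees are also definable in $\PP_1$, and hence so is $L(y)$ for every node $y$. As in the previous proof, (3) reduces to expressing FO properties of $w(x)$. Let $w'(x)$ be $w(x)$ with the component $L(y)$ erased at light nodes. At most $H+1$ components are erased. An FO property of $w(x)$ is therefore a finite disjunction of statements ``the list of erased values is $\bar\ell$, and $w'(x)$ satisfies $\gamma_{\bar\ell}$'', with $\gamma_{\bar\ell}$ in FO. By Lemma~\ref{lem:nav}(a) for ancestors, the first conjunct is definable in $\PP_1$ and the second in $\FF_1$. At matched returns, $\Ym$ commutes with the Boolean connectives. This proves (3).
\end{proof}

\subsection{The future fragment}

We now give up the previous operators as well.

\begin{theorem}\label{thm:future}
For every class $\K$ of finite or infinite shapes, the following are equivalent.
\begin{enumerate}[(1)]
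\item The Strahler number is bounded on $\K$.
\item Over $\K$, every FO sentence is equivalent to a formula of $\nwtlf$.
\item There is a finite set $\MM$ of future modalities such that, over $\K$, every FO sentence is equivalent to a formula built from atoms, Boolean connectives and $\MM$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and Proposition~\ref{prop:future} below shows that (3) implies (1). Assume that $\rho=\rho_2$ is bounded by $H$ on $\K$. In this proof ``definable'' refers to $\nwtlf$. Note that $\Below$ and $\Xf$ use no past operator, whereas our formula for $\Uf$ does.

\smallskip\noindent\emph{Ranks.} We have $\rho(x)\ge g+1$ iff some proper descendant of $x$ and one of its right siblings both have rank at least $g$. By \eqref{eq:last}, the condition $\rho\ge g$ is therefore defined by $\theta_g$, where $\theta_0=\top$ and
\[
\eta_g=\neg\ret\wedge\big(\neg\last\Us(\neg\ret\wedge\theta_g)\big),\qquad
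\theta_{g+1}=\Below\big(\top,\ \theta_g\wedge(\Xm\X\eta_g\vee(\intt\wedge\X\eta_g))\big).
\]

\smallskip\noindent\emph{Forward paths.} Let $\phi\Ug{g}\psi$ mean $(\phi\wedge\neg(\mcall\wedge\theta_g))\Uf\psi$. Over $\K$, the operator $\Uf$ coincides with $\Ug{H+1}$. We define $\Ug{g}$ by induction on $g$, starting from $\phi\Ug{0}\psi=(\phi\wedge\neg\mcall)\Us\psi$. Given $\Ug{g}$, let $\eq$ and $\gtr$ define the matched calls of rank equal to $g$ and greater than $g$. Put
\begin{align*}
\Hop(\xi)&=\phi\wedge\Xm\big(\phi\Ug{g}(\eq\wedge\xi)\big),\qquad
\fin=\phi\wedge\Xm(\phi\Ug{g}\psi),\\
\chi&=\big(\neg\gtr\wedge(\eq\to\Hop(\top))\big)\Us\big(\eq\wedge\Hop(\fin)\big).
\end{align*}
We claim that $\phi\Ug{g+1}\psi$ is equivalent to $\phi\Ug{g}\big(\psi\vee(\eq\wedge(\fin\vee\chi))\big)$.

Suppose that a path witnessing $\phi\Ug{g+1}\psi$ skips the calls $z_1,\ldots,z_l$ of rank $g$. If $l=0$, it witnesses $\phi\Ug{g}\psi$. If $l=1$, then $\fin$ holds at $z_1$. If $l\ge2$, then $\chi$ holds at $z_1$, with endpoint $z_{l-1}$.

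For the converse, the only nontrivial case is that $\eq\wedge\chi$ holds at a position $z_1$, with endpoint $y$. Let $z$ be the last position at most $y$ on the forward path from $z_1$. Up to $z$ this path agrees with the summary path to $y$, and either $z=y$ or $z\prec y$. In the second case $\rho(z)\ge g$ and $z$ satisfies $\neg\gtr$. So $z$ satisfies $\eq$ in both cases. All earlier calls of rank $g$ on the path satisfy $\Hop(\top)$, so it suffices to show that $z$ satisfies $\Hop(\fin)$. This is given if $z=y$.

If $z\prec y$, then $z$ satisfies $\Hop(\top)$. The forward path from $r(y)$ reaches $r(z)$. The calls that it skips on the way are right siblings of nodes $y'$ with $z\prec y'\preceq y$. Each such $y'$ and its parent have rank $g$, so these calls have rank less than $g$. Hence the forward paths from $r(y)$ and from $r(z)$ have the same first matched call of rank at least $g$. That call satisfies $\fin$, because $y$ satisfies $\Hop(\fin)$. This proves the claim.

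\smallskip\noindent\emph{Types.} By Theorem~\ref{thm:gpss}, all FO properties of forward paths are now definable. If $x$ is a matched call, then $r(x)$ is the first return on the forward path from $x+1$ that does not directly follow a matched call on that path. The non-returns before it are the children of $x$. This gives the part of (A) about children, and labels are clearly definable.

For (B), assume that $k$-types of trees are definable, and let $\rho(x)=h$. The nodes of rank $h$ in $T_x$ form a single path $x=x_0,\ldots,x_l$. Color $x_i$ by the value of $\psi$ and, if $i<l$, by the triple of $x_{i+1}$. This triple is determined by $\lambda(x_i)$ and FO properties of the word of children of $x_i$, so the coloring is definable. Let $c_h=\neg\ret\wedge\theta_h\wedge\neg\theta_{h+1}$. The strict until along the path is $\Below(c_h\to\xi,\ c_h\wedge\xi')$, and it expresses both next and until. By Theorem~\ref{thm:gpss}, every FO property of the colored path is definable. Lemma~\ref{lem:comp}(b) now gives (B).

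By Lemma~\ref{lem:step} and induction, all types of trees are definable. The roots are the positions on the forward path from $1$ that do not directly follow a matched call on that path. So (2) follows from Lemma~\ref{lem:comp}(a).
\end{proof}

\noindent\emph{Remark.} Proposition~4.10 of \cite{journal} states that $\nwtlf$ is incomplete over all nested words, and Theorem~\ref{thm:future} confirms this. The argument given there uses words of depth one, which may seem to conflict with our theorem. It does not take the atom $\ret$ into account: its two words are distinguished by $\X\X\ret$.

\section{Lower Bounds}\label{sec:lower}

It remains to prove the following two propositions and the free-variable case of Theorem~\ref{thm:main}(2).

\begin{proposition}\label{prop:alt}
If $\K$ is not narrow, then for every $k\ge1$ and every finite set $\MM$ of modalities, some $\Sigma_{k+2}$ sentence has no equivalent in $\FF_k(\MM)$ over $\K$.
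\end{proposition}

\begin{proposition}\label{prop:future}
If the Strahler number is unbounded on $\K$, then for every finite set $\MM$ of future modalities, some FO sentence is not equivalent over $\K$ to any formula built from atoms, Boolean connectives and $\MM$.
\end{proposition}

The idea is that a modality can pass on only a bounded amount of information about a list of $n$ subwords. We surround the list by a context that selects one entry, in such a way that the subformulas evaluated inside the list cannot tell which. For large $n$, the modality must confuse two lists that differ in the selected entry.

\subsection{Interchangeable subwords}

A \emph{hedge} is a finite well-matched nested word. A \emph{context} $C$ is a finite or infinite word, possibly empty, with a hole $\Box$, and $C[s]$ is the result of inserting the hedge $s$. A context is \emph{well-matched} if the result is a hedge. No nesting edge joins $s$ to $C$.

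For a finite set $\Psi$ of formulas, write $s\approx_\Psi t$ if, for every context $C$, the formulas of $\Psi$ have the same values in $C[s]$ and $C[t]$ at every position of $C$. For a modality $M$ of arity $l$ and hedges $s,t$ over $\{0,1\}^l$, write $s\sim_M t$ if, for every $C$, the words $C[s]$ and $C[t]$ agree on the sentence that defines $M$. Both equivalences are preserved by well-matched contexts.

All our formulas are MSO-definable. By the usual composition of MSO games, the MSO type of a given rank of $C[s]$, with or without a distinguished position, is determined by the types of that rank of $s$ and of $C$ with its hole marked. Two facts follow.
\begin{enumerate}[(i)]
\item The relations $\approx_\Psi$ and $\sim_M$ have finitely many classes. We call the number of classes of $\sim_M$ the \emph{index} of $M$.
\item Contexts fall into finitely many classes such that the values of $\Psi$ at the positions of $s$ in $C[s]$ depend only on $s$ and the class of $C$.
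\end{enumerate}

\begin{definition}
A \emph{selection system} of width $n$ consists of a set $G$ of hedges, a surjective map $\val:G\to\{0,1\}$, and a well-matched context $\Lambda$ with $n$ holes. It is \emph{hidden from} $\Psi$ if for every $u\in G$ of value $0$, writing $v=\Lambda[u,\ldots,u]$, there are well-matched contexts $D_1,\ldots,D_n$ with the following properties.
\begin{enumerate}[(D1)]
\item If $t_1,\ldots,t_n\in G$ and $\val(t_1)\ge\cdots\ge\val(t_n)$, then $D_a[\Lambda[t_1,\ldots,t_n]]$ belongs to $G$ and has value $\val(t_a)$.
\item $D_1[v]\approx_\Psi\cdots\approx_\Psi D_n[v]$.
\item For every $v'\approx_\Psi v$ and every context $C$, the values of $\Psi$ at the positions of $v'$ in $C[D_a[v']]$ do not depend on $a$.
\end{enumerate}
\end{definition}

An \emph{opposite pair} is a pair $(s,t)$ of hedges in $G$ with $\val(s)=0$ and $\val(t)=1$. We call a set of formulas \emph{closed} if it is finite and closed under subformulas.

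\begin{lemma}\label{lem:engine}
Let $\Phi$ be a closed set in which every temporal operator other than $\W$ is a modality of index at most $n$. If a selection system of width $n$ is hidden from every closed $\Psi\subseteq\Phi$, then it has an opposite pair with $s\approx_\Phi t$.
\end{lemma}

\begin{proof}
We add the formulas of $\Phi$ one at a time, subformulas first. Any opposite pair works for the empty set. Suppose that we have an opposite pair for a closed set $\Psi$. If the next formula is an atom or a Boolean combination, the same pair works. It also works for $\W\psi$, since the subword selected at a position of a context contains either all of the inserted hedge or none of it.

So let the next formula be $M(\psi_1,\ldots,\psi_l)$, with all $\psi_j\in\Psi$. Let $s^C$ be the hedge $s$ relabeled by the values of $\psi_1,\ldots,\psi_l$ in $C[s]$. Say that $s$ and $t$ \emph{agree in} $C$ if $s^C\sim_M t^C$.

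It suffices to find an opposite pair with $s\approx_\Psi t$ that agrees in every context. Indeed, the positions of $C$ then receive the same new labels in $C[s]$ and $C[t]$. The suffix or prefix read from such a position contains all of the inserted hedge or none of it, so $M$ gives the same answer. By (ii), only finitely many contexts need to be considered. The next claim therefore finishes the proof.

\begin{claim}
For every $e\ge0$ there is $u_e\in G$ of value $0$ such that, for all contexts $C_1,\ldots,C_e$, some opposite pair with $s\approx_\Psi t\approx_\Psi u_e$ agrees in each of $C_1,\ldots,C_e$.
\end{claim}

For $e=0$ this is our assumption on $\Psi$. Given $u=u_e$, take $v$ and $D_1,\ldots,D_n$ from the definition of hiding, and put $u_{e+1}=D_1[v]$. Let $C_1,\ldots,C_{e+1}$ be given. For each $b\le n$, choose by induction an opposite pair with $s_b\approx_\Psi t_b\approx_\Psi u$ that agrees in the $e$ contexts
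\[
C_{i,b}=C_i\big[D_1[\Lambda[u,\ldots,u,\Box,u,\ldots,u]]\big]\qquad(i\le e),
\]
where the hole is in place $b$. For $0\le c\le n$, let
\[
v_c=\Lambda[t_1,\ldots,t_c,s_{c+1},\ldots,s_n].
\]
All these hedges are $\approx_\Psi$-equivalent to $v$.

Fix $i\le e$ and consider $C_i[D_1[v_c]]$. Replacing one entry of $\Lambda$ by $u$ changes no value of $\Psi$ outside that entry. So the new labels of $\Lambda$ do not depend on $c$, and entry $b$ is relabeled exactly as it is in $C_{i,b}$. Hence any two of the $v_c$ agree in $C_i[D_1]$.

There are $n+1$ hedges $v_c$, and $M$ has index at most $n$. So for some $c<a$, the hedges $v_c$ and $v_a$ also agree in $C_{e+1}[D_1]$. By (D3), they agree in $C_i[D_a]$ for all $i\le e+1$. Put $s=D_a[v_c]$ and $t=D_a[v_a]$. Since $v_c\approx_\Psi v_a$, the positions of $D_a$ receive the same new labels in $C_i[s]$ and $C_i[t]$. So $s$ and $t$ agree in $C_i$. By (D1), $\val(s)=\val(s_a)=0$ and $\val(t)=\val(t_a)=1$. By (D2), both hedges are $\approx_\Psi$-equivalent to $u_{e+1}$. This proves the claim and the lemma.
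\end{proof}

\subsection{Pumping}

The class $\K$ is arbitrary, but we can enlarge it to a regular one. If a temporal formula $\phi$ and a sentence $V$ are equivalent over $\K$, then $\K$ is contained in the class $\K_{\phi,V}$ of shapes on which they agree for all choices of letters. This class is MSO-definable.

\begin{lemma}\label{lem:pump}
Let $\K$ be an MSO-definable class of shapes.
\begin{enumerate}[(a)]
\item If $\K$ is not narrow, there are a context $O$, a hedge $f$, and a well-matched context $I$ whose hole is inside a call, such that $O[s]\in\K$ for every $s$ built from $f$ by concatenation and by $s\mapsto I[s]$.
\item If the Strahler number is unbounded on $\K$, there are a context $O$, a hedge $f$, and a tree $B$ with two holes under its root, such that $O[s]\in\K$ for every $s$ built from $f$ by the operation $s*t=B[s,t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\rho_{d+1}\le\rho_d$, a union of two narrow classes is narrow. So in both parts we may assume that the members of $\K$ are all finite or all infinite. An MSO-definable class of either kind is accepted by a nondeterministic nested word automaton, with B\"uchi acceptance in the infinite case \cite{AM}. If an accepting run crosses a hedge from state $p$ to state $q$, we may replace that hedge by any other on which the automaton can go from $p$ to $q$.

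(a) Let $d$ exceed the number of states, and fix an accepting run on a word with a node of $d$-rank at least $d$. If $\rho_d(x)\ge h+1$, some node of $T_x$ has $d$ children of rank at least $h$. Two of them are entered in the same state. The factor from the first of these two up to just before the second is a hedge on which the run loops. It lies inside a call of $T_x$ and has a root of rank at least $h$. Repeating the argument at this root gives hedges $s_1,\ldots,s_d$ on which the run loops, each inside a call of the previous one. Two of the loops, on $s_i$ and $s_j$ with $i<j$, are at the same state. Take $f=s_j$, write $s_i=I[f]$, and let $O$ be the context of $s_i$.

(b) Color each node $x$ by the pair of states before and after $T_x$ in an accepting run. Suppose that no node has two incomparable proper descendants of its own color. We claim that $\rho_2(x)\ge h$ forces more than $h$ colors in $T_x$. This is clear for $h=0$. If $\rho_2(x)\ge h+1$, then $T_x$ has two disjoint proper subtrees of rank at least $h$, and one of them avoids the color of $x$; so the claim follows by induction. As $\rho_2$ is unbounded, some run has a tree $T_x=B[T_y,T_z]$ with $x,y,z$ of the same color. Take $f=T_y$ and let $O$ be the context of $T_x$.
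\end{proof}

From now on all positions of $O$, $f$, $I$ and $B$ carry the letter $0$.

\subsection{Alternation}\label{sec:locks}

We first show that a difference which is invisible to the past subformulas stays invisible far enough to the right.

\begin{lemma}\label{lem:pad}
Let $\Psi$ be closed and $p=|\Psi|$. Let $\Psi'\subseteq\Psi$ contain every formula of $\Psi$ whose main operator is a past modality other than $\Y$ and $\Ym$. Let $y,y',f,z$ be hedges with $y\approx_{\Psi'}y'$. If $\Psi$ has the same values at the positions of $C$ in $C[yf^pz]$ and $C[y'f^pz]$, then it also has the same values at the positions of $z$.
\end{lemma}

\begin{proof}
List $\Psi$ with subformulas first. We show that the $j$-th formula has the same values on the final factor $f^{p-j}z$ of the inserted hedge. For a formula of $\Psi'$ this follows from $y\approx_{\Psi'}y'$. Atoms and Boolean connectives are immediate. The operators $\Ym$ and $\W$ do not leave the hedge $f^{p-j}z$, and $\Y$ stays within $f^{p-j+1}z$. A future modality reads its arguments only on $f^{p-j}z$ and on $C$.
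\end{proof}

\paragraph{The sentences.}
Fix $k$ and $\MM$. Let $n$ bound the indices of the modalities in $\MM$ and of the six NWTL operators. For each \emph{tier} $i=1,\ldots,k$ we introduce $2n+1$ marks: a \emph{goal}, and a \emph{door} and a \emph{lock} of each color $a\in\{1,\ldots,n\}$. Number all the marks $1,\ldots,N-1$. A position \emph{carries mark} $j$ if it is a matched call, the preceding letter is $0$, and the letters starting from it are $1^j0$.

Each tier looks either left or right, and consecutive tiers look in opposite directions. We define by induction on $i$:
\begin{itemize}
\item Every lock of tier $1$ is \emph{active}. A lock of tier $i>1$ is active if it has a proper descendant that is a goal of tier $i-1$, with no shut door of tier $i-1$ on the branch between them.
\item A door of tier $i$ is \emph{shut} if, on the side to which tier $i$ looks, it has a sibling that is an active lock of the same tier and color.
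\end{itemize}
The sentence $V_i$ says that some goal of tier $i$ has no shut door of tier $i$ among its ancestors.

In the vocabulary of nested words, carrying a mark is $\Sigma_2$ and the ancestor relation is $\Sigma_1$. Being siblings is $\Pi_1$, since it says that the same matched pairs enclose both nodes. So being a shut door of tier $1$ is $\Sigma_2$. If being a shut door of tier $i$ is $\Sigma_{i+1}$, then $V_i$ and being an active lock of tier $i+1$ are $\Sigma_{i+2}$, and hence so is being a shut door of tier $i+1$. Thus $V_k$ is a $\Sigma_{k+2}$ sentence.

\paragraph{The hedges.}
Let $f$ be a hedge and $I$ a well-matched context whose hole is inside a call, both labeled by $0$. Let $I^N$ be $I$ nested $N$ times. For a mark $j$, obtain $J_j$ from the concatenation $f\,I^N$ by writing $1^j$ starting at the outermost call that encloses the hole. There are at least $N>j$ positions from that call up to the hole. So this call carries mark $j$, and no other position of $J_j$ is marked. The marked call is a root of $J_j[s]$.

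Let $G_i$ be the set of hedges built from $f$ by concatenation and by the contexts $J_j$ for marks of tier at most $i$. Let $\val_i$ be the truth value of $V_i$. It is $0$ on $f$, and it is $1$ on $J_j[f]$ if $j$ is the goal of tier $i$. With the doors of tier $i$, put
\[
\Lambda_i[t_1,\ldots,t_n]=J_{\mathrm{door}\,1}[t_1]\cdots J_{\mathrm{door}\,n}[t_n].
\]
This defines a selection system for each tier. In $J_j[s]$, the nodes of $s$ have no marked siblings outside $s$. So its doors are shut, and its locks are active, exactly when they are in $s$ alone.

\begin{lemma}\label{lem:tiers}
Let $\Phi$ be a closed subset of $\FF_i(\MM)$ if tier $i$ looks left, and of $\PP_i(\MM)$ if it looks right. Then $(G_i,\val_i)$ has an opposite pair with $s\approx_\Phi t$.
\end{lemma}

\begin{proof}
We use induction on $i$ and assume that tier $i$ looks left. In the other case one reverses the concatenations below and uses the mirror image of Lemma~\ref{lem:pad}, which has the same proof. By Lemma~\ref{lem:engine}, it suffices to show that the system is hidden from each closed $\Psi\subseteq\Phi$. Let $p=|\Psi|$.

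We first build hedges $d_1,\ldots,d_n$ from the locks of tier $i$. If $i=1$, put $\Psi'=\emptyset$ and
\[
d_a=f\,J_{\mathrm{lock}\,1}[f]\cdots J_{\mathrm{lock}\,a-1}[f].
\]
If $i>1$, put $\Psi'=\Psi\cap\PP_{i-1}(\MM)$. By induction, tier $i-1$ has an opposite pair with $s'\approx_{\Psi'}t'$. Put
\[
d_a=J_{\mathrm{lock}\,1}[t']\cdots J_{\mathrm{lock}\,a-1}[t']\ J_{\mathrm{lock}\,a}[s']\cdots J_{\mathrm{lock}\,n}[s'].
\]
In both cases $\Psi'$ is as required in Lemma~\ref{lem:pad}, and all the $d_a$ are $\approx_{\Psi'}$-equivalent. The active locks of tier $i$ in $d_a$ are roots, and their colors are exactly $1,\ldots,a-1$. No $d_a$ contains a goal of tier $i$.

Let $u\in G_i$ have value $0$, let $v=\Lambda_i[u,\ldots,u]$, and put $g_a=d_af^pv$. Hedges modulo $\approx_\Psi$ form a finite semigroup. Choose $\pi\ge1$ such that every $\pi$-th power in it is idempotent, and define
\[
e_1=g_1^\pi,\qquad e_a=(e_{a-1}g_a)^\pi\quad(1<a\le n).
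\]
The hedge $e_a$ is a product of factors among $g_1,\ldots,g_a$, ending with $g_a$. It is idempotent modulo $\approx_\Psi$ and is a prefix of $e_n$. Hence $e_a^le_n\approx_\Psi e_n$ for all $l\ge1$.

Choose exponents $l_a\ge1$ such that all the products $e_a^{l_a}$ have the same number of factors $g_b$. Write $e_a^{l_a}=y_af^pv$. The hedges $y_a$ differ only in which $d_b$ stands in each place, so they are all $\approx_{\Psi'}$-equivalent. Define
\[
D_a=y_a\,f^p\,\Box\,e_n .
\]

We have $D_a[v]\approx_\Psi e_n$ for every $a$, which gives (D2). If $v'\approx_\Psi v$, the hedges $D_a[v']$ are therefore all $\approx_\Psi$-equivalent. So the values of $\Psi$ on $C$ in $C[D_a[v']]$ do not depend on $a$. Lemma~\ref{lem:pad}, with $z=v'e_n$, gives (D3).

For (D1), consider $D_a[\Lambda_i[t_1,\ldots,t_n]]$, which belongs to $G_i$. Each goal of tier $i$ lies in a copy of $u$ or in some $t_b$. Those in copies of $u$ are below shut doors. The active locks of tier $i$ among the roots to the left of the hole have exactly the colors less than $a$. So the door above $t_b$ is shut iff $b<a$. The value is thus $\max_{b\ge a}\val_i(t_b)$, which equals $\val_i(t_a)$ when the values do not increase.
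\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alt}]
Let tier $k$ look left, and suppose that $\phi\in\FF_k(\MM)$ is equivalent to $V_k$ over $\K$. Then $\K_{\phi,V_k}$ is not narrow. Take $O$, $f$ and $I$ for this class from Lemma~\ref{lem:pump}(a). Lemma~\ref{lem:tiers} gives an opposite pair in $G_k$ with $s\approx_\Phi t$, where $\Phi$ is the set of subformulas of $\phi$. The words $O[fs]$ and $O[ft]$ have their shapes in $\K_{\phi,V_k}$, and only the second satisfies $V_k$. But position $1$ belongs to the context $O[f\,\Box]$, so $\phi$ has the same value there in both words. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The finite well-matched shapes do not form a narrow class, so Proposition~\ref{prop:alt} gives the statement about sentences.

For formulas, let tier $k$ look right, and consider $V_k\wedge x=x$. Let $f$ be one internal position, and let $I$ be one call and its return around the hole. Given $\phi\in\FF_{k+1}(\MM)$, let $\Psi$ be its set of subformulas, $p=|\Psi|$ and $\Psi'=\Psi\cap\PP_k(\MM)$. Lemma~\ref{lem:tiers} gives an opposite pair with $s\approx_{\Psi'}t$. By Lemma~\ref{lem:pad} with the empty context, $\phi$ has the same value at the last positions of $sf^{p+1}$ and $tf^{p+1}$. Only the second word satisfies $V_k$.
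\end{proof}

\subsection{Future modalities}

\begin{proof}[Proof of Proposition~\ref{prop:future}]
Let $n\ge1$ bound the indices of the modalities in $\MM$. The marks are now a goal, and a door and a \emph{key} of each of $n$ colors, numbered and encoded as before. The FO sentence $V$ says that there is a goal such that, for every door among its ancestors, the nearest marked proper ancestor of that door is a key of the same color.

Suppose that $\phi$ is built from $\MM$ and is equivalent to $V$ over $\K$. Take $O$, $f$ and $*$ for $\K_{\phi,V}$ from Lemma~\ref{lem:pump}(b), and let $I=f*\Box$. Obtain $J_j$ from $I[I^N]$ by writing $1^j$ starting at the root of the inner $I^N$. Put
\[
\Lambda[t_1,\ldots,t_n]=J_{\mathrm{door}\,1}[t_1]*\big(\cdots*(J_{\mathrm{door}\,n}[t_n]*f)\cdots\big).
\]
Let $G$ be generated from $f$ and $J_{\mathrm{goal}}[f]$ by $*$ and by the operations $J_{\mathrm{key}\,a}[\Lambda[t_1,\ldots,t_n]]$. Let $\val$ be the truth value of $V$. Every door in a hedge of $G$ has a marked proper ancestor inside that hedge, so
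\[
\val(s*t)=\max(\val(s),\val(t)),\qquad \val\big(J_{\mathrm{key}\,a}[\Lambda[t_1,\ldots,t_n]]\big)=\val(t_a).
\]

We show that this system is hidden from every closed set $\Psi$ of subformulas of $\phi$. Let $u\in G$ have value $0$ and let $v=\Lambda[u,\ldots,u]$. Let $Z$ be the finite set of $\approx_\Psi$-classes of hedges in $G$ of value $0$. Each context $g_a=\Box*J_{\mathrm{key}\,a}[v]$ maps $Z$ into itself. Among all compositions of these contexts, choose one, $E$, whose image $E(Z)$ is smallest. For each $a$, the image of $E[g_a]$ is contained in $E(Z)$, so it equals $E(Z)$. Hence there is $y_a\in G$ of value $0$ with $E[g_a[y_a]]\approx_\Psi E[f]$. Define
\[
D_a=E\big[\,y_a*J_{\mathrm{key}\,a}[\Box]\,\big].
\]
The two equations above give (D1), and the choice of $y_a$ gives (D2). The part of $D_a$ to the right of the hole does not depend on $a$. The value of a formula of $\Psi$ at a position depends only on the suffix starting there, so (D3) holds as well.

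Lemma~\ref{lem:engine} now gives an opposite pair such that $\phi$ has the same value at position $1$ of $O[f*s]$ and of $O[f*t]$. Both shapes are in $\K_{\phi,V}$, and only the second word satisfies $V$. This is a contradiction.
\end{proof}

\section{Conclusion}

We have determined how much alternation between until and since the expressive completeness of NWTL requires. For sentences, $k$ layers suffice for $k+1$ quantifier blocks and do not suffice for $k+2$, whichever finite set of MSO-definable future and past modalities is added. On any class of nesting structures, the hierarchy for sentences either collapses to its since-free level or is strict throughout, according to whether the class is narrow. Finitely many future operators suffice exactly when the Strahler number is bounded.

Our classes restrict the nesting and leave the letters free. We do not know how to characterize the elimination of since over a regular language that also restricts the letters, or whether it is decidable if a given sentence is expressible in $\FF_k$.

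\end{document}
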